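\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\begin{abstract}
We determine the dimensions in which the Pontryagin forms of a Riemannian metric can be prescribed locally. Every closed real analytic $4k$-form in $n\ge 4k$ variables is locally the $k$-th Pontryagin form of a metric if and only if $n\le 4k+2$ or $(k,n)=(1,7)$. For $(k,n)=(1,8)$ a generic form is realized, but not every form. In all other cases a generic form is not realized. In particular, the total Pontryagin form can be prescribed freely in this sense exactly up to dimension seven.
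\end{abstract}

\title[Metrics with prescribed Pontryagin forms]{On the local existence of metrics with prescribed Pontryagin forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The Chern--Weil construction represents characteristic classes by closed differential forms, and it is an old problem to decide which representatives arise in this way. The best known instance is the Calabi conjecture, proved by S.-T.~Yau \cite{Y1}, which concerns the first Chern form of a K\"ahler metric. For Riemannian metrics, questions of this type go back to the problem collections of Yau \cite{Y2} and J.~Kazdan \cite{K}. The Euler form of a closed surface was treated by N.~Wallach and F.~Warner \cite{WW}, and a four-dimensional analogue by F.~Cruz and T.~Cruz \cite{CC}.

For Pontryagin forms, the closest existence result that we know of is due to M.~Datta \cite{Da}. On an $O(N)$-bundle with $N$ large compared with the dimension of the base, every representative of the first Pontryagin class is the Pontryagin form of some connection. However, a Levi-Civita connection has far less freedom. The rank of the bundle equals the dimension, the connection is determined by the metric, and the Pontryagin forms depend only on the conformal class \cite{Av}, \cite{CS}. Several conditions are known to force these forms to vanish (see, e.g., \cite{DS} and \cite{AA}). To our knowledge, the dimensions in which they can be prescribed have not been determined, even locally.

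Here we solve the local problem for real analytic forms. Our main result, Theorem~\ref{main}, states that the equation $p_k(g)=\alpha$ is locally solvable for every closed analytic $4k$-form $\alpha$ in dimension $n\ge4k$ precisely when $n\le 4k+2$ or $(k,n)=(1,7)$. No non-degeneracy is required of $\alpha$, which may vanish to any order. We build the solution along a flag of subspaces, as in the theorem of Janet and Cartan on isometric embeddings and in the Cartan--K\"ahler theory generally (cf.~\cite{BCGGG}). The symbol of the equation depends on the curvature of the unknown metric. The main task is therefore to find a curvature tensor whose Pontryagin form is zero and whose symbol nevertheless has maximal rank.

Dimension eight is the borderline, since conformal structures and closed $4$-forms there both depend on $35$ functions of eight variables. The symbol has rank at most $27$. We recover the missing eight directions by taking a diffeomorphism as a further unknown, an idea due to D.~DeTurck for the prescribed Ricci equation (cf.~\cite{DT} and \cite[Chapter~5]{Be}). This realizes generic forms. A count of jets, carried one order beyond the leading term, shows that some forms are not realized.

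Our existence results are local and analytic, and we make no claim about existence for smooth forms or on closed manifolds. The non-existence results hold for smooth metrics. In all the remaining dimensions they give a negative answer to the global question on every manifold.

\section{Prescribed Pontryagin forms as a sequence of Cauchy problems}

\subsection{Conventions for curvature tensors}
Let $E$ be a Euclidean space of dimension $n$, with orthonormal basis $e_i$ and dual basis $e^i$. We write $e^{ij}=e^i\wedge e^j$, and so on. Matrices of forms are multiplied using the wedge product. We identify a symmetric tensor $h\in S^2E^*$ with the column of one-forms $h_i=\sum_j h_{ij}e^j$, so that $\sum_i e^i\wedge h_i=0$.

The space $\K(E)$ of algebraic curvature tensors consists of the skew-symmetric matrices $R=(R_{ij})$ of two-forms with $\sum_jR_{ij}\wedge e^j=0$. The unit sphere has $R_{ij}=e^{ij}$. We put
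\[
\det(I+R)=1+p_1(R)+p_2(R)+\dots,\qquad p_k(R)\in\Lambda^{4k}E^*,
\]
and $p_0=1$. Thus $p_k$ is homogeneous of degree $2k$, and $p_1(R)=\sum_{i<j}R_{ij}^2$. Applied to the curvature of a metric $g$, it gives a closed form $p_k(g)$. This is the usual Pontryagin form times $(2\pi)^{2k}$, a factor which does not affect our statements. Throughout, $k\ge1$ and $n\ge 4k$.

\subsection{The symbol}
For $\xi\in E^*$ and $h\in S^2E^*$, define $W(\xi,h)\in\K(E)$ by
\[
W(\xi,h)_{ij}=\xi\wedge(\xi_jh_i-\xi_ih_j).
\]
If a metric on $E$ equals the given inner product at $0$, then adding $\xi(x)^2h$ to it changes its curvature at $0$ by $W(\xi,h)$. Every element of $\K(E)$ is the curvature at $0$ of a quadratic perturbation of the flat metric, so the tensors $W(\xi,h)$ span $\K(E)$.

All entries of $W(\xi,h)$ are divisible by $\xi$. Hence we have the exact formula
\begin{equation}\label{affine}
p_k\big(R+W(\xi,h)\big)=p_k(R)+\sigma_{R,\xi}(h),\qquad
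\sigma_{R,\xi}(h)=(dp_k)_R\big(W(\xi,h)\big)\in\xi\wedge\Lambda^{4k-1}E^*.
\end{equation}
We also use the extended symbol
\[
\hat\sigma_{R,\xi}(h,v)=\sigma_{R,\xi}(h)-\xi\wedge\big(v\ip p_k(R)\big),\qquad v\in E.
\]
A covector $\xi\neq0$ is \emph{non-characteristic} for $R$ if $\sigma_{R,\xi}$ maps onto $\xi\wedge\Lambda^{4k-1}E^*$, and \emph{weakly non-characteristic} if $\hat\sigma_{R,\xi}$ does. We call $R$ \emph{regular}, respectively \emph{weakly regular}, if it has such a covector. Each condition says that a matrix depending polynomially on $(R,\xi)$ has the largest possible rank $\binom{n-1}{4k-1}$, so it is Zariski open. In particular, if there is one such covector, then there is a basis of $E^*$ consisting of them.

\subsection{An existence criterion}

\begin{prop}\label{exist}
Let $\alpha$ be a closed analytic $4k$-form near $0\in E$, and let $R\in\K(E)$ be weakly regular with $p_k(R)=\alpha(0)$. Then there is an analytic metric $g$ near $0$ with $p_k(g)=\alpha$.

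Suppose in addition that $R$ is regular, and that $g_0$ is an analytic metric which is Euclidean at $0$, has curvature $R$ there, and satisfies $p_k(g_0)-\alpha=O(|x|^{r+1})$. Then $g$ can be chosen with the same $(r+2)$-jet at $0$ as $g_0$.
\end{prop}

\begin{proof}
Choose linear coordinates $x^1,\dots,x^n$, not necessarily orthonormal, such that each $dx^j$ is weakly non-characteristic. Let $E_j=\{x^{j+1}=\dots=x^n=0\}$.

Consider pairs $(g,\varphi)$ of analytic germs, where $g$ is a metric which is Euclidean at $0$ and has curvature $R$ there, and $\varphi\colon E\to E$ satisfies $\varphi(0)=0$ and $d\varphi(0)=I$. The \emph{defect} $\Delta=p_k(g)-\varphi^*\alpha$ of such a pair is closed and vanishes at $0$. We show by induction on $j$ that there is a pair whose defect pulls back to zero on $E_j$. For $j=4k-1$ any pair will do.

Let $j\ge4k$, and suppose that $(g,\varphi)$ has this property on $E_{j-1}$. Write $t=x^j$, $y=(x^1,\dots,x^{j-1})$ and $N=\binom{j-1}{4k-1}$. Choose constant pairs $(h_\mu,v_\mu)\in S^2E^*\oplus E$, $1\le\mu\le N$, such that the restrictions of $\hat\sigma_{R,dt}(h_\mu,v_\mu)$ to $E_j$ are the $N$ monomials $dt\wedge dy^I$, $|I|=4k-1$. For unknown functions $u^\mu(y,t)$, put
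\[
\tilde g=g+2\sum_\mu u^\mu h_\mu,\qquad \tilde\varphi=\varphi+\sum_\mu u^\mu_t\,v_\mu,\qquad \tilde\Delta=p_k(\tilde g)-\tilde\varphi^*\alpha .
\]
We require the coefficients of all the $dt\wedge dy^I$ in the pull-back of $\tilde\Delta$ to $E_j$ to vanish. These are $N$ analytic equations of second order for $u$.

At the origin, evaluate them on a $2$-jet whose only non-zero entries are the $u^\mu_{tt}$. The curvature of $\tilde g$ is then $R+W(dt,\sum u^\mu_{tt}h_\mu)$, and $d\tilde\varphi=I+\sum u^\mu_{tt}\,v_\mu\otimes dt$. By \eqref{affine},
\[
\tilde\Delta(0)=\sum_\mu u^\mu_{tt}\,\hat\sigma_{R,dt}(h_\mu,v_\mu).
\]
The implicit function theorem therefore puts our equations in the form
\begin{equation}\label{CK}
u_{tt}=\Psi(y,t,u,u_y,u_t,u_{yy},u_{yt}),\qquad \Psi(0)=0.
\end{equation}
By the Cauchy--Kovalevskaya theorem there is an analytic solution with $u=u_t=0$ on $\{t=0\}$. Its $2$-jet vanishes at the origin, so $(\tilde g,\tilde\varphi)$ is again a pair of the required kind.

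Along $\{t=0\}$ we have $\tilde\varphi=\varphi$, and the metrics $\tilde g$ and $g$ have the same Christoffel symbols. Hence $\tilde\Delta$ and $\Delta$ have the same pull-back to $E_{j-1}$, namely zero. The pull-back of $\tilde\Delta$ to $E_j$ is closed and has no terms containing $dt$. Its coefficients are thus independent of $t$, and it vanishes. This completes the induction. For $j=n$ we obtain $p_k(g)=\varphi^*\alpha$, and $(\varphi^{-1})^*g$ is the desired metric.

For the second assertion, take the $dx^j$ non-characteristic, start from $(g_0,\mathrm{id})$, and use $v_\mu=0$ at every step. If $\Delta=O(|x|^{r+1})$, then $\Psi(y,t,0)=O(|x|^{r+1})$. Induction on the number of $t$-derivatives in \eqref{CK} gives $u=O(|x|^{r+3})$. So no step changes the $(r+2)$-jet of the metric.
\end{proof}

\subsection{The dimension count}\label{count}
Let $Z_r$ be the space of closed $4k$-forms on $\R^n$ whose coefficients are polynomials of degree at most $r$. Let $C_r$ be the manifold of $(r+2)$-jets at $0$ of conformal structures, represented by metrics with $\det(g_{ij})=1$. The polynomial Poincar\'e lemma and a direct count give
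\begin{equation}\label{dims}
\dim Z_r=1+\sum_{i=1}^{4k}(-1)^{i-1}\binom n{4k-i}\binom{r+i+n}{n},\qquad
\dim C_r=\frac{(n-1)(n+2)}2\binom{r+2+n}{n}.
\end{equation}
Taking the Taylor polynomial of $p_k(g)$ defines a semialgebraic map $\Pi_r\colon C_r\to Z_r$. Since $p_k(e^{2w}g)=p_k(g)$ for every function $w$ \cite{Av}, \cite{CS}, its image contains the $r$-jet of $p_k(g)$ for every smooth metric $g$.

\begin{prop}\label{high}
Let $n\ge4k+3$ and $n\ge9$. For large $r$, the image of $\Pi_r$ lies in a proper algebraic subset of $Z_r$.
\end{prop}

\begin{proof}
The coefficient of $r^n/n!$ in $\dim Z_r$ is $\binom{n-1}{4k-1}$. Since $3\le4k-1\le n-4$, it is at least $\binom{n-1}3$. Moreover,
\[
\binom{n-1}{3}-\frac{(n-1)(n+2)}2=\frac{n(n-1)(n-8)}6>0 .
\]
Thus $\dim C_r<\dim Z_r$ for large $r$. A semialgebraic set of positive codimension lies in a proper algebraic subset.
\end{proof}

For $(k,n)=(1,8)$ the leading terms agree, and the next term favours the metrics. The obstruction comes from the symmetries of the jet of a form with a zero of high order.

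\begin{prop}\label{eightno}
There is a closed polynomial $4$-form $\alpha=O(|x|^5)$ on $\R^8$ which is not equal to $p_1(g)$ near $0$ for any smooth metric $g$.
\end{prop}

\begin{proof}
By \eqref{dims},
\[
\dim C_r=35\tbinom{r+10}8,\qquad \dim Z_r=56\tbinom{r+9}8-28\tbinom{r+10}8+8\tbinom{r+11}8-\tbinom{r+12}8+1.
\]
Since $\binom{r+a}8=\binom r8+a\,r^7/7!+O(r^6)$, we obtain
\[
\dim C_r-\dim Z_r=(350-300)\,r^7/7!+O(r^6).
\]
Let $Z_r'\subset Z_r$ consist of the forms which are $O(|x|^5)$. For $r\ge 4$ its codimension is independent of $r$.

For $r\ge6$, let $G_r$ be the group of $(r+3)$-jets of diffeomorphisms $\varphi(x)=x+O(|x|^{r-3})$. Seven homogeneous terms are free, so $\dim G_r=56\,r^7/7!+O(r^6)$. If $\alpha\in Z_r'$, then $\varphi^*\alpha-\alpha=O(|x|^{r+1})$. Thus the action of $G_r$ on $C_r$ preserves each fibre of $\Pi_r$ over $Z_r'$.

This action is free. Indeed, suppose that $\varphi=x+v+\dots$ fixes the jet of $[g]$, where $v$ is homogeneous of degree $d$ with $3\le d\le r+3$. Comparing terms of degree $d-1$ shows that $v$ is a conformal Killing field of the flat metric $g(0)$. Such fields have degree at most two by Liouville's theorem, so $v=0$.

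Every non-empty fibre over $Z_r'$ therefore has dimension at least $\dim G_r$, and
\[
\dim\big(\Pi_r(C_r)\cap Z'_r\big)\le\dim C_r-\dim G_r=\dim Z_r'-6\,r^7/7!+O(r^6).
\]
For large $r$ this is less than $\dim Z_r'$.
\end{proof}

\section{Existence of non-characteristic covectors}

\subsection{Reduction to a hyperplane}
Let $\nu=e^n$ and $V=\ker\nu$. Write $R\in\K(E)$ in the block form $\left(\begin{smallmatrix}F&b\\-b^T&0\end{smallmatrix}\right)$. Then
\[
\det(I+R)=\det(I+F)\,\big(1+b^T(I+F)^{-1}b\big).
\]
Taking the part of degree $4k$ gives
\begin{equation}\label{block}
p_k(R)=p_k(F)+b^T\,T(F)\,b,\qquad T(F)=\sum_{j=0}^{k-1}p_j(F)F^{2k-2-2j}.
\end{equation}
Here $T(F)$ is the part of degree $4k-4$ of $\det(I+F)(I+F)^{-1}$, and it is a symmetric matrix. For $h\in S^2V^*$, adding $W(\nu,h)$ to $R$ replaces $b$ by $b+\nu\wedge h$ and leaves $F$ unchanged. Hence
\begin{equation}\label{symb}
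\sigma_{R,\nu}(h)=2\,\nu\wedge h^T\,T(F)\,b ,
\end{equation}
and only the restrictions of $F$ and $b$ to $V$ enter this expression.

From now on $(F,b)$ denotes these restrictions. They satisfy
\begin{equation}\label{data}
F\in\K(V),\qquad b_i\in\Lambda^2V^*,\qquad \sum_i e^i\wedge b_i=0 .
\end{equation}
Conversely, any pair \eqref{data} comes from the tensor $R(F,b)$ with entries
\begin{equation}\label{lift}
R_{in}=b_i,\qquad R_{ij}=F_{ij}+b^*_{ij}\wedge\nu,\qquad\text{where}\quad b^*_{ij}=\sum_l b_l(e_i,e_j)\,e^l\qquad(i,j<n).
\end{equation}
Indeed, the last condition in \eqref{data} is the Bianchi identity for row $n$. It also gives $\sum_jb^*_{ij}\wedge e^j=b_i$, which yields the identity for the other rows. We put
\[
s\colon S^2V^*\to\Lambda^{4k-1}V^*,\qquad s(h)=h^T\,T(F)\,b .
\]

\begin{lemma}\label{reduce}
Suppose that a pair \eqref{data} satisfies the two conditions
\begin{equation}\label{good}
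p_k(F)+b^T\,T(F)\,b=0,\qquad s\ \text{is surjective}.
\end{equation}
Then every element of $\Lambda^{4k}E^*$ is equal to $p_k(R)$ for some regular $R\in\K(E)$.
\end{lemma}

\begin{proof}
By \eqref{block} and \eqref{symb}, the form $p_k(R(F,b))$ is divisible by $\nu$, and $\nu$ is non-characteristic. By \eqref{affine} we can add a tensor $W(\nu,h)$ to obtain $R_0$ with $p_k(R_0)=0$. The restrictions to $V$ are unchanged, so $R_0$ is regular.

The image of $(dp_k)_{R_0}$ contains $\xi\wedge\Lambda^{4k-1}E^*$ for all $\xi$ in a basis of $E^*$. Thus $p_k$ is a submersion at $R_0$, and the image of the open set of regular tensors contains a neighbourhood of zero. This image is invariant under positive scaling.
\end{proof}

\subsection{The dimensions $4k$, $4k+1$ and $4k+2$}\label{low}
Let $U=\R^{4k}$, and let $e$ be the column $(e^i)$. Let $J$ be the complex structure matrix for which $f=Je$ has entries $f^{2i-1}=e^{2i}$ and $f^{2i}=-e^{2i-1}$. Put
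\[
\omega_i=e^{2i-1}\wedge e^{2i},\qquad \Omega=e^Tf=2\sum_{i=1}^{2k}\omega_i,\qquad \Phi=ff^T+\Omega J .
\]
We have $f^Te=-\Omega$, $f^Tf=0$ and $f^TJ=e^T$. It follows that $\Phi e=0$ and $\Phi f=-\Omega e$. In particular $\Phi\in\K(U)$; it is the curvature of $\C P^{2k}$ with a term of constant curvature removed. The identities
\[
(I+\Phi)(I-\Omega J)=(1+\Omega^2)I+f(f-\Omega e)^T,\qquad (I+\Phi)(f+\Omega e)=f
\]
show that
\[
(1+\Omega^2)(I+\Phi)^{-1}=I-\Omega J-(f+\Omega e)(f-\Omega e)^T .
\]
Taking traces and comparing degrees gives $\operatorname{tr}\Phi^{2j}=(-1)^j(4k+2)\Omega^{2j}$ for $j\ge1$. Hence $\det(I+\Phi)=(1+\Omega^2)^{2k+1}$, and
\[
p_j(\Phi)=\tbinom{2k+1}{j}\Omega^{2j},\qquad
T(\Phi)=\Theta\, I-\tbinom{2k}{k-2}\Omega^{2k-3}(ef^T-fe^T),\qquad \Theta=\tbinom{2k}{k-1}\Omega^{2k-2}.
\]
The second term of $T(\Phi)$ is absent for $k=1$. Consequently, for columns $X,Y$ of homogeneous forms,
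\begin{equation}\label{scalar}
X^T\,T(\Phi)\,Y=\Theta\wedge X^TY\qquad\text{whenever}\quad e^TX=e^TY=0 .
\end{equation}

Fix a diagonal tensor $A\in S^2U^*$, with $A_i=\lambda_ie^i$ and the $\lambda_i$ distinct. For $i\ne j$ put $h^{ij}=e^i\otimes e^j+e^j\otimes e^i$. Then $(h^{ij})^TA=(\lambda_j-\lambda_i)e^{ij}$. Multiplication by $\Omega^{2k-2}$ is the Lefschetz isomorphism $\Lambda^2U^*\to\Lambda^{4k-2}U^*$, so
\begin{equation}\label{lef}
\text{the forms}\quad\Theta\wedge(h^{ij})^TA,\quad i<j,\quad\text{are a basis of}\quad\Lambda^{4k-2}U^*.
\end{equation}

\begin{prop}\label{lowprop}
For $4k\le n\le4k+2$ there is a pair \eqref{data} satisfying \eqref{good}.
\end{prop}

\begin{proof}
\emph{The case $n=4k$.} Take $E=U$. We have $(dp_k)_\Phi(\Phi)=2k\,p_k(\Phi)\ne0$, and the tensors $W(\xi,h)$ span $\K(E)$. Hence $\sigma_{\Phi,\nu}(h)\neq0$ for some unit covector $\nu$ and some $h$. We may take $h\in S^2V^*$, since $W(\nu,h)$ depends only on $h|_V$. For the restriction $(F,b)$ of $\Phi$ to $V=\ker\nu$, the map $s$ is then onto its one-dimensional target. The first condition in \eqref{good} holds because $\dim V<4k$.

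\smallskip
\emph{The case $n=4k+1$.} Take $V=U$, $F=\Phi$ and
\[
b=t\,e^3\wedge A+\frac ct\,e^4\wedge h^{12},
\]
where $c$ and $t\neq 0$ are real. Then $e^Tb=0$ and $b^Tb=-2c(\lambda_1-\lambda_2)e^{1234}$. Both $p_k(\Phi)$ and $\Theta\wedge e^{1234}$ are non-zero forms of top degree. By \eqref{scalar}, the first condition in \eqref{good} holds for one value $c\ne0$, independent of $t$. Furthermore,
\[
s(h)=-t\,e^3\wedge\Theta\wedge h^TA-\frac ct\,e^4\wedge\Theta\wedge h^Th^{12}.
\]
By \eqref{lef}, the limits of $t^{-1}s(h^{ij})$ as $t\to\infty$ span the hyperplane $e^3\wedge\Lambda^{4k-2}U^*$ of $\Lambda^{4k-1}U^*$. The form $t\,s(e^1\otimes e^1)=-c\,e^4\wedge\Theta\wedge e^{12}$ is independent of $t$ and lies outside this hyperplane. So $s$ is surjective for large $t$.

\smallskip
\emph{The case $n=4k+2$.} Take $V=\R e_0\oplus U$ and $F=0\oplus\Phi$, so that $T(F)=p_{k-1}(\Phi)\oplus T(\Phi)$. Let $\tau=\sum_{i=1}^{2k}\varepsilon_i\omega_i$, where $\varepsilon_i=\pm1$ and $\sum\varepsilon_i=0$. Put
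\[
b_0=c\,\tau,\qquad b_i=e^0\wedge\Big(\frac c2\,e_i\ip\tau+tA_i\Big),\quad 1\le i\le 4k .
\]
Since $\sum_ie^i\wedge(e_i\ip\tau)=2\tau$, the pair satisfies \eqref{data}. We have $b^T\,T(F)\,b=c^2p_{k-1}(\Phi)\wedge\tau^2$. Let $\hat\omega_i$ be the product of all $\omega_j$ with $j\ne i$. For some constant $\kappa>0$,
\[
p_{k-1}(\Phi)\wedge\tau=-\kappa\sum_i\varepsilon_i\hat\omega_i,\qquad
p_{k-1}(\Phi)\wedge\tau^2=-2k\kappa\;\omega_1\wedge\dots\wedge\omega_{2k}.
\]
The form $p_k(\Phi)$ is a positive multiple of $\omega_1\wedge\dots\wedge\omega_{2k}$. Hence the first condition in \eqref{good} holds for a real $c\ne0$, independent of $t$.

The forms $s(h^{0i})=c\,e^i\wedge p_{k-1}(\Phi)\wedge\tau$ are a basis of $\Lambda^{4k-1}U^*$. For $1\le i<j\le4k$, \eqref{scalar} gives
\[
\lim_{t\to\infty}t^{-1}s(h^{ij})=-e^0\wedge\Theta\wedge(h^{ij})^TA .
\]
By \eqref{lef}, these limits are a basis of $e^0\wedge\Lambda^{4k-2}U^*$. Again $s$ is surjective for large $t$.
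\end{proof}

\subsection{A technical lemma}
In this subsection and the next two, $k=1$. Then $T(F)=I$, so $s$ depends on $b$ alone, and we can use $F$ to adjust the value of $p_1$. For a symmetric tensor $A$, let $F_A$ be the curvature tensor with entries $A_i\wedge A_j$.

\begin{lemma}\label{tech}
Over $\R$ or $\C$, and in any dimension, let $A$ have distinct eigenvalues. Then $p_1(F_A)=0$, and $p_1$ is a submersion at $F_A$. Consequently, every $4$-form is the value of $p_1$ at a curvature tensor where $p_1$ is a submersion.
\end{lemma}

\begin{proof}
In an orthonormal eigenbasis we have $(F_A)_{ij}=\lambda_i\lambda_je^{ij}$, so $p_1(F_A)=0$. For distinct $i,j,l,m$, let $G$ be the skew-symmetric matrix whose non-zero entries, up to transposition, are
\[
G_{ij}=e^{lm},\qquad G_{lm}=e^{ij},\qquad G_{il}=e^{jm},\qquad G_{jm}=e^{il}.
\]
It satisfies the Bianchi identity, and $(dp_1)_{F_A}(G)=2(\lambda_i-\lambda_m)(\lambda_j-\lambda_l)\,e^{ijlm}$. Thus $p_1$ is a submersion at $F_A$. The last assertion follows by homogeneity.
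\end{proof}

\subsection{The dimension seven}\label{seven}
Regard $b$ as the linear map $B\colon V^*\to\Lambda^2V^*$ with $Be^i=b_i$. Writing $xy=x\otimes y+y\otimes x$ for $x,y\in V^*$, we have
\[
s(xy)=s_B(xy)=x\wedge By+y\wedge Bx .
\]
This formula does not involve the inner product $q=\sum e^i\otimes e^i$. The condition on $b$ in \eqref{data} reads $s_B(q)=0$. It defines a real vector space of maps $B$, on which surjectivity of $s_B$ is the non-vanishing of a minor. All non-degenerate complex quadratic forms are equivalent. It therefore suffices to find a complex $B$ for which $s_B$ is surjective and has a non-degenerate form in its kernel.

Let $\dim V=6$. Take a complex basis $z^a$ of one-forms indexed by $a\in\mathbb Z_7\setminus\{0\}$, and give $z^a$ the weight $a$. Several upper indices again denote a wedge product. For parameters $c_a$, put
\begin{equation}\label{B}
Bz^a=z^{2a}\wedge z^{6a}+c_a\,z^{3a}\wedge z^{5a}.
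\end{equation}
The maps $B$ and $s_B$ preserve weights modulo $7$.

Suppose first that all $c_a=1$. The three-forms of weight $1$ are spanned by $z^{125}$, $z^{134}$ and $z^{456}$, and
\[
s_B(z^2z^6)=z^{125}+z^{456},\qquad s_B(z^3z^5)=-z^{125}-z^{134}+z^{456},\qquad \tfrac12 s_B(z^4z^4)=z^{134}+z^{456}.
\]
The sum of these three forms is $3z^{456}$, so $s_B$ is onto in weight $1$. The substitutions $z^a\mapsto z^{ma}$, $m\neq0$, commute with $B$. Hence $s_B$ is onto in every non-zero weight, and this remains true for generic $c_a$.

The three-forms of weight $0$ are spanned by $z^{124}$ and $z^{356}$. For $a\in Q=\{1,2,4\}$ we have
\[
s_B(z^az^{-a})=w_a,\qquad w_a=-c_{-a}z^{124}+c_az^{356}.
\]
Fix generic $c_a$, so that in addition any two of $w_1,w_2,w_4$ are independent. Then $s_B$ is surjective. There is a relation $\sum_{a\in Q}q_aw_a=0$ in which every $q_a$ is non-zero. The form $q=\sum_{a\in Q}q_az^az^{-a}$ is non-degenerate and lies in the kernel of $s_B$.

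Thus there is a real $b$ as in \eqref{data} with $s$ surjective. Lemma~\ref{tech} supplies $F$ with $p_1(F)=-b^Tb$, and we have shown the following.

\begin{prop}\label{sevenprop}
For $(k,n)=(1,7)$ there is a pair \eqref{data} satisfying \eqref{good}.
\end{prop}

\subsection{The dimension eight}
Now $\dim V=7$. The map $s$ has rank at most $27$, whereas its target has dimension $35$. All eight further directions of the extended symbol are therefore needed.

\begin{prop}\label{eightyes}
For $(k,n)=(1,8)$ there is a proper algebraic subset $\Sigma\subset\Lambda^4E^*$ such that every form outside $\Sigma$ is equal to $p_1(R)$ for some weakly regular $R$.
\end{prop}

\begin{proof}
We first show that $\nu$ is weakly non-characteristic for some $R$. This is the non-vanishing of a polynomial on $\K(E)$, so we may work over $\C$. By \eqref{lift},
\[
p_1\big(R(F,b)\big)=\psi+L(F)\wedge\nu,\qquad \psi=p_1(F)+b^Tb,\qquad L(F)=\sum_{i,j}F_{ij}\wedge b^*_{ij}.
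\]
In view of \eqref{symb}, we need
\begin{equation}\label{need}
\operatorname{im}s+V\ip\psi+\C\,L(F)=\Lambda^3V^*.
\end{equation}
We choose $b$, $\psi$ and $F$ in this order.

Keep the notation of Section~\ref{seven}, and adjoin a one-form $z^0$ of weight $0$. For a parameter $t$ and $a\in Q$, put
\[
B_tz^a=Bz^a+t\,z^0\wedge z^a,\qquad B_tz^{-a}=Bz^{-a},\qquad B_tz^0=-t\sum_{a\in Q}q_a\,z^a\wedge z^{-a}.
\]
The corresponding map $s=s_{B_t}$ preserves weights, and
\begin{equation}\label{zero}
s(z^az^{-a})=w_a+t\,z^{0,a,-a},\qquad s(z^0\otimes z^0)=-t\sum_{a\in Q}q_a\,z^{0,a,-a}.
\end{equation}
So $s$ annihilates the non-degenerate form $\tilde q=z^0\otimes z^0+q$, which we take as the inner product on $V$. Choose $w=z^{124}+c\,z^{356}$, with $c\ne0$, not proportional to $w_1$. Put
\[
\psi=z^0\wedge w,\qquad H=\operatorname{im}s+V\ip\psi .
\]

Let $a\neq0$. Compared with Section~\ref{seven}, there are two new monomials of weight $a$, namely $z^{0,2a,6a}$ and $z^{0,3a,5a}$. For $t=0$, the image of $s$ contains all the old monomials, and also
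\[
s(z^0z^a)=z^{0,2a,6a}+c_az^{0,3a,5a}.
\]
Contracting $\psi$ with the basis vector dual to $z^{-a}$ gives a non-zero multiple of $z^{0,3a,5a}$. Thus $H$ contains all three-forms of non-zero weight when $t=0$. We fix a small $t\ne0$ for which this is still true.

In weight $0$, the space $H$ contains $w$ and the three forms $w_a+t\,z^{0,a,-a}$ of \eqref{zero}. Together with $z^{016}$ they span this five-dimensional weight space. Hence $H+\C z^{016}=\Lambda^3V^*$. Since $\dim H\le27+7$, the space $H$ is a hyperplane which does not contain $z^{016}$.

Let a symmetric tensor $A$ act on the exterior algebra by the substitution $e^i\mapsto A_i$. Then
\[
L(F_A)=2\sum_l e^l\wedge A(b_l)=2\,s_{A\circ B_t}(\tilde q).
\]
Take for $A$ the orthogonal projection onto the span of $z^1$ and $z^6$. The map $A\circ B_t$ sends $z^0$ to $-tq_1z^{16}$, and it annihilates the other $z^a$ because $z^{16}$ has weight $0$. Therefore
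\[
L(F_A)=-2tq_1z^{016}\notin H .
\]
Perturb $A$ so that it has distinct eigenvalues and still $L(F_A)\notin H$. By Lemma~\ref{tech}, there are tensors $F_\epsilon$ tending to $F_A$ as $\epsilon\to0$, with $p_1(F_\epsilon)=\epsilon^2(\psi-b^Tb)$. For small $\epsilon\ne0$, the tensor $F=F_\epsilon/\epsilon$ satisfies $p_1(F)+b^Tb=\psi$ and $L(F)\notin H$. This proves \eqref{need}.

It follows that the real weakly regular tensors form a dense Zariski open subset of $\K(E)$. Its image under $p_1$ is semialgebraic, and it is dense by the last assertion of Lemma~\ref{tech}. The complement of this image is a semialgebraic set with empty interior, so it lies in a proper algebraic subset.
\end{proof}

\subsection{Main theorem}

\begin{thrm}\label{main}
Let $k\ge1$ and $n\ge4k$.
\begin{enumerate}
\item If $n\le4k+2$ or $(k,n)=(1,7)$, then every closed real analytic $4k$-form defined near $0\in\R^n$ is, near $0$, the $k$-th Pontryagin form of a real analytic Riemannian metric.
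\item If $(k,n)=(1,8)$, the same holds for every closed real analytic $4$-form whose value at $0$ lies outside a fixed proper algebraic subset of $\Lambda^4(\R^8)^*$. However, some closed polynomial $4$-forms are not the first Pontryagin form of any smooth metric near $0$.
\item In all other cases, for large $r$, the $r$-jets at $0$ of the $k$-th Pontryagin forms of smooth metrics lie in a proper algebraic subset of the space of $r$-jets of closed forms.
\end{enumerate}
In cases $(2)$ and $(3)$, the $k$-th Pontryagin class of every $n$-manifold has a smooth representative which is not the Pontryagin form of any metric.

Furthermore, in dimension seven, the analytic conformal structures which have $p_1=0$ and contain a metric with regular curvature at $0$ depend, modulo diffeomorphisms, on $23$ functions of six variables. By this we mean that their $(r+2)$-jets have $23\,r^6/6!+O(r^5)$ moduli.
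\end{thrm}

\begin{proof}
In case (1), Propositions~\ref{lowprop} and~\ref{sevenprop} and Lemma~\ref{reduce} give a regular $R$ with $p_k(R)=\alpha(0)$, and Proposition~\ref{exist} applies. Assertion (2) follows from Propositions~\ref{eightyes}, \ref{exist} and~\ref{eightno}. In all other cases $n\ge4k+3$ and $n\ge9$, so (3) is Proposition~\ref{high}.

For the global assertion, let $\alpha_0$ represent the Pontryagin class. On a coordinate ball, take a closed form $\alpha$ which is not realized near the centre, and write $\alpha-\alpha_0=d\eta$ there. Let $\chi$ be a cut-off function supported in the ball and equal to $1$ near the centre. Then $\alpha_0+d(\chi\eta)$ is the required representative.

For the last assertion, we first note that $\Pi_r$ is a submersion at the jet of any metric whose curvature $R$ at $0$ is regular. Indeed, the variation $\xi(x)^{d+2}h$ of the metric changes $p_1$ by a non-zero multiple of $\xi(x)^d\sigma_{R,\xi}(h)$, up to terms of higher degree. For non-characteristic $\xi$, these leading terms include the exterior derivatives of $\xi(x)^{d+1}\gamma$ for all constant three-forms $\gamma$. Such $\xi$ are dense, so the leading terms span the closed forms with homogeneous coefficients of degree $d$.

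The jets in $\Pi_r^{-1}(0)$ represented by metrics with regular curvature thus form a manifold of dimension $\dim C_r-\dim Z_r$. By the second part of Proposition~\ref{exist}, each of them is the jet of an analytic solution, and the proof of (1) shows that there are such jets. The group of $(r+3)$-jets of diffeomorphisms fixing $0$ has dimension $7\binom{r+10}7-7$. Its stabilizers have bounded dimension, by the argument with Liouville's theorem in Proposition~\ref{eightno}. Up to a bounded term, \eqref{dims} now gives the number of moduli as
\[
27\tbinom{r+9}7-7\tbinom{r+10}7-\Big(35\tbinom{r+8}7-21\tbinom{r+9}7+7\tbinom{r+10}7-\tbinom{r+11}7\Big)=23\,\frac{r^6}{6!}+O(r^5).\qedhere
\]
\end{proof}

\end{document}
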